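\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\bL}{\mathbb L}
\newcommand{\bT}{\mathbb T}
\newcommand{\bD}{\mathbb D}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\sF}{\mathsf F}
\newcommand{\rZ}{\mathrm Z}
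\newcommand{\rB}{\mathrm B}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Loc}{\mathrm{RLocSys}}
\newcommand{\Afd}{\mathrm{Afd}}
\newcommand{\dAfd}{\mathrm{dAfd}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator*{\colim}{colim}

\title[Derived moduli of $p$-adic representations]{Derived moduli of $p$-adic representations:\\ a necessary and sufficient condition for representability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ant\'onio proved that rank $n$ $p$-adic local systems on a smooth and proper scheme over an algebraically closed field form a derived analytic stack. We determine exactly when such a statement holds. Let $X$ be a profinite group, a profinite space or a quasi-compact quasi-separated scheme, and let $Y$ be a derived Artin stack. We show that continuous maps from $X$ to $Y$ form a derived analytic stack if and only if their tangent cohomology is finitely generated in affinoid families. In particular, $G$-local systems and lisse perfect complexes of bounded amplitude have representable derived moduli on every scheme of finite type over $\bZ[1/p]$ or over a separably closed field of characteristic $\neq p$. No smoothness, properness or bound on ramification is needed. Two pro-$p$ groups show that finiteness modulo $p$ is not necessary, and that finiteness at every point is not sufficient.
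\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Mazur's deformation rings \cite{Maz}, and their derived versions due to Galatius and Venkatesh \cite{GV}, describe the lifts of a fixed residual representation of a profinite group $\Gamma$. A global counterpart was built by Ant\'onio in \cite{Ant17}. For $\Gamma$ topologically finitely generated, he showed that $\Hom_\cont(\Gamma,\GL_n(-))$ is a $p$-adic analytic space. His main theorem concerns $\Gamma=\pi_1^\et(X)$, with $X$ smooth and proper over an algebraically closed field. It says that the quotient of this space by conjugation underlies a derived analytic stack, with cotangent complex $C^*_\et(X,\Ad\rho)^\vee[-1]$ at $\rho$.

We replace the hypotheses on $X$ by a condition which is necessary and sufficient, and we replace $\rB\GL_n$ by an arbitrary derived Artin stack.

Let $k$ be a complete non-archimedean extension of $\bQ_p$. Call a condensed anima $X$ \emph{profinitely presented} if it is the colimit of a simplicial profinite set. Examples are $\rB\Gamma$ for a profinite group $\Gamma$, profinite spaces, and the condensed homotopy type of a qcqs scheme. For a derived Artin stack $Y$ over $k$ we construct a stack
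\[
\Loc_Y(X)\colon \dAfd_k^{\mathrm{op}}\to\mathcal S
\]
on derived affinoid spaces, which parametrizes continuous maps $\rho\colon X\to Y(A)$. For $Y=\rB\GL_n$ we write $\Loc_n(X)$. For $Y=\rB G$ it is the stack of $G$-local systems. For the stack $Y=\mathrm{Perf}^{[a,b]}$ of \cite{TV07} it is the stack of lisse perfect complexes of amplitude $[a,b]$. Our first result is the following.

\begin{theorem}\label{thm:A}
Let $X$ be profinitely presented and let $Y$ be a derived Artin stack, locally almost of finite presentation over $k$. The following are equivalent:
\begin{enumerate}
\item $\Loc_Y(X)$ is representable by a derived (geometric) $k$-analytic stack;
\item $\Loc_Y(X)$ admits a global analytic cotangent complex;
\item for every affinoid algebra $A$ and every continuous $\rho\colon X\to Y(A)$, all the $A$-modules $H^i(X,\rho^*\bT_Y)$ are finitely generated.
\end{enumerate}
In this case the tangent complex at $\rho$ is $\mathrm R\Gamma(X,\rho^*\bT_Y)$.
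\end{theorem}

Nothing is assumed here about the underived moduli problem. Its representability is part of the conclusion. Our second result says that the general linear groups control all other targets.

\begin{theorem}\label{thm:B}
Let $X$ be profinitely presented, with $\pi_0X$ finite. The following are equivalent:
\begin{enumerate}
\item $\Loc_n(X)$ is representable for every $n$;
\item $\Loc_Y(X)$ is representable for every $Y$ as in Theorem~\ref{thm:A};
\item for every affinoid algebra $A$ and every local system $\cL$ of finite free $A$-modules on $X$, all the $A$-modules $H^i(X,\cL)$ are finitely generated.
\end{enumerate}
\end{theorem}

Condition (3) can be checked in the situations of arithmetic interest.

\begin{theorem}\label{thm:C}
The three conditions of Theorem~\ref{thm:B} hold in each of the following cases:
\begin{enumerate}
\item $X$ is profinitely presented and connected, its fundamental group is profinite, and $H^i(X',\bF_p)$ is finite for every $i$ and every finite covering $X'\to X$;
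\item $X$ is a scheme of finite type over $\bZ[1/p]$, or over a separably closed or local field of characteristic $\ne p$;
\item $X$ is a proper scheme over a separably closed or finite field of any characteristic.
\end{enumerate}
\end{theorem}

The schemes need not be normal, so the local systems being classified may have unbounded monodromy. One might hope to replace condition (3) of Theorem~\ref{thm:B} by a condition modulo $p$, or by a condition on individual representations. The two natural candidates both fail.

\begin{theorem}\label{thm:D}
There exist pro-$p$ groups $\Gamma_1$ and $\Gamma_2$ with the following properties.
\begin{enumerate}
\item The group $H^1(\Gamma_1,\bF_p)$ is infinite, but $\Loc_Y(\rB\Gamma_1)$ is representable for every $Y$.
\item Every finite-dimensional continuous representation of $\Gamma_2$, over every complete extension of $k$, has finite-dimensional cohomology. However, neither $\Loc_2(\rB\Gamma_2)$ nor the underived functor $\Hom_\cont(\Gamma_2,\GL_2(-))$ is representable.
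\end{enumerate}
\end{theorem}

Let us compare with earlier work. In \cite{Ant19}, Ant\'onio extended his theorem to smooth non-proper schemes on which $p$ is invertible, after bounding the wild ramification. For perfect complexes, \cite{Ant17} constructs a cotangent complex but does not prove representability. Pridham \cite{Pri22} defined moduli functors of pro-\'etale maps to arbitrary algebraic targets, on dagger algebras, and equipped them with shifted symplectic structures. Our definition is the affinoid version of his. Moduli of representations under Mazur's finiteness condition were studied by Chenevier \cite{Che}, Wang-Erickson \cite{WE} and Pa\v sk\=unas--Quast \cite{PQ}, and derived integral moduli by Zhu \cite{Zhu}. Heuer \cite{Heu} treats, as v-sheaves, homomorphisms from topologically finitely generated groups to rigid groups. To our knowledge, neither a necessary and sufficient condition nor representability for general $Y$ was known.

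The main point is the implication (3)$\Rightarrow$(1) of Theorem~\ref{thm:A}. Without a finite set of generators there is no finite-dimensional space containing the moduli problem. Instead we cover it by zero loci of polynomial maps between Banach modules, and we cut these down by transversal slices, in the manner of Kuranishi \cite{Kur} and Douady \cite{Dou}. Charts around classical points do not suffice to cover a rigid stack, so we build charts around whole families parametrized by smooth affinoids, and then use openness of versality. This last strategy appears in Mikami's recent work on the analytic Emerton--Gee stack \cite{Mik}. The analysis is done in \S2. In \S3 we construct the functor and its cotangent complex, and in \S4 we construct the charts. In \S5 we study the finiteness condition and deduce the four theorems.

We note three limits of these results. The target $Y$ is algebraic, and we do not treat general analytic targets. The necessity statements concern the derived stack, not its truncation. Finally, we encode continuity by condensed sets, whereas \cite{Ant17} uses ind-pro enrichments. We show that the two constructions have the same truncation and the same tangent complexes, and we do not compare them further.

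\subsection{Notations and Conventions}\label{sec:conv}
\begin{enumerate}
\item Affinoid algebras are strict and are taken over $k$. \'Etale and smooth morphisms are meant in the sense of rigid geometry. A \emph{ring of definition} is an open bounded $\cO_k$-subalgebra. A \emph{finite} module is a finitely generated one, and it carries its canonical topology. Maps of Banach modules are bounded.

\item Modules are graded cohomologically. A module over a derived ring $A$ is \emph{coherent} if its cohomology modules are finite over $\pi_0A$. Over the rings of item (3), a module is almost perfect if and only if it is coherent and bounded above.

\item We write $\dAfd_k$ for the $\infty$-category of derived affinoid spaces of Porta and Yu \cite{PY18}, and $\mathcal S$ for that of anima. We write $Z=\Sp A$ when $A$ is the derived ring of global sections of $Z$, and we identify almost perfect complexes on $Z$ and over $A$, see \cite[Theorem 3.1]{PY21}. A stack on $\Afd_k$ or $\dAfd_k$ is \emph{geometric}, or \emph{representable}, if it is $m$-geometric for some $m$, with respect to the \'etale topology and smooth morphisms. The restriction of a stack $F$ to $\Afd_k$ is denoted $\mathrm t_0F$.

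\item A \emph{derived Artin stack} $Y$ over a ring is $m$-geometric for some $m$ and locally almost of finite presentation. We use the following standard facts \cite{Lur04,TV08}. There is an integer $n$, which we call a \emph{bound} for $Y$, such that $\bL_Y$ is almost perfect and lies in degrees $\le n$, and such that $Y(R)$ is $(n+j)$-truncated whenever $R$ is $j$-truncated. The functor $Y$ preserves pullbacks along maps which are surjective on $\pi_0$ with nilpotent kernel. The relative tangent complex of a smooth morphism is perfect and lies in degrees $\le0$.

\item Condensed anima are functors on extremally disconnected sets, of size less than a fixed large strong limit cardinal, which carry finite disjoint unions to products. We regard a qcqs scheme as a condensed anima through its condensed homotopy type $\colim\pi_0(U_\bullet)$, where $U_\bullet$ is a w-contractible pro-\'etale hypercover \cite{BS,HHL}. Local systems and their cohomology are then the pro-\'etale ones.

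\item If $X$ is profinitely presented, we fix a presentation $X=\colim S_\bullet$ with all $S_m$ extremally disconnected. To obtain one, resolve the terms of any presentation by functorial split hypercovers and take the diagonal.
\end{enumerate}

\section{Representability of Banach zero loci}

\subsection{Preliminaries}\label{sec:prelim}
For a Banach space $E$ and a set $I$, let $c_0(I,E)$ be the space of families in $E$ tending to zero. The functor $c_0(I,-)$ is exact, by the open mapping theorem. Hence, for an affinoid algebra $A$ and a finite module $M$, we have $c_0(I,M)=c_0(I,A)\otimes_AM$, and $c_0(I,A)$ is flat over $A$. The same holds for the functor $C(S,-)$ of continuous maps from a profinite set $S$. Indeed, lifting a basis of $C(S,\bF_p)$ to $C(S,\bZ_p)$ gives an isomorphism $C(S,-)\cong c_0(I,-)$.

A Banach $A$-module is \emph{free} if it is isomorphic to some $c_0(I,A)$, and \emph{projective} if it is a direct summand of a free one. Maps from projective modules lift along surjections. We write $P_B=P\hot_AB$.

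\begin{lemma}\label{lem:pd}
Let $A$ be a smooth affinoid algebra of dimension $\le d$, and let $N$ be a closed submodule of a free Banach $A$-module. Then $N$ has a resolution of length $d$ by projective Banach $A$-modules.
\end{lemma}

\begin{proof}
A free Banach $A$-module is free over $k$. By a theorem of Gruson \cite[Theorem 5.9]{vR}, a closed subspace of a Banach space with an orthogonal basis has an orthogonal basis. Thus $N$ is free over $k$, and $A\hot_kN$ is free over $A$.

The diagonal of $\Sp A$ is a regular immersion of codimension $\le d$. So $A$ has a resolution $K_\bullet\to A$ of length $d$ by finite projective $A\hot_kA$-modules. Its terms are projective Banach modules over the second factor $A$, so the resolution splits over that factor. Therefore $K_\bullet\hot_AN\to N$ is a resolution. Its terms are summands of finite sums of copies of $A\hot_kN$.
\end{proof}

\subsection{Slices}

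\begin{proposition}\label{prop:slice}
Let $A$ be a smooth affinoid algebra of dimension $\le d$. Let $(E^\bullet,\partial)$ be a complex of free Banach $A$-modules in degrees $\ge0$, with $H^j(E)$ finite for $1\le j\le d+2$. Let $U\subset H^0(E)$ be a submodule with $H^0(E)/U$ finite. Then there are a projective Banach module $P$ and maps $\sigma\colon P\to E^0$ and $\lambda\colon P\to A^r$ such that:
\begin{enumerate}
\item $\sigma(P)+U=E^0$;
\item $(\partial\sigma,\lambda)\colon P\to E^1\oplus A^r$ has a left inverse.
\end{enumerate}
\end{proposition}

\begin{proof}
Working downwards from degree $d+2$, kill the cohomology by adding finite free modules. This gives a complex $K^j=E^j\oplus Q^j$, with $Q^j$ finite free, which contains $E$ as a subcomplex and is exact in degrees $1,\dots,d+2$. Let $\rZ^j\subset K^j$ be the module of cocycles. The sequences
\[
0\to \rZ^j\to K^j\to \rZ^{j+1}\to0
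\]
are exact for $0\le j\le d+1$. So $\rZ^2$ is a $d$-th syzygy of $\rZ^{d+2}$, and it is projective by Lemma~\ref{lem:pd} and Schanuel's lemma. Hence $\rZ^1$ is a direct summand of $K^1$, and $K^0\to\rZ^1$ has a section $(s,q)\colon\rZ^1\to E^0\oplus Q^0$. The identity $z=\partial s(z)+\partial q(z)$ shows that $(\partial s,q)\colon\rZ^1\to E^1\oplus Q^0$ has a left inverse.

Put $E'=\{e\in E^0:\partial e\in\partial Q^0\}$. For $e\in E^0$ we have $e-s(\partial e)\in E'$, so $E^0=s(\rZ^1)+E'$. The module $E'/U$ is finite, since it is an extension of a submodule of $\partial Q^0$ by $H^0(E)/U$. Choose $s'\colon A^a\to E'$ surjecting onto it. Then $P=\rZ^1\oplus A^a$, $\sigma(z,y)=s(z)+s'(y)$ and $\lambda(z,y)=(q(z),y)$ have the required properties.
\end{proof}

\subsection{Zero loci}
A \emph{polynomial map} between Banach modules is a finite sum $\Psi=\sum_j\Psi_j$, where $\Psi_j$ is the restriction to the diagonal of a bounded $j$-linear map. Such maps extend under base change.

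\begin{proposition}\label{prop:zero}
Let $A\to A_1$ be a map of affinoid algebras with a retraction $e\colon A_1\to A$. Let $P$ be a projective and $E$ a free Banach $A$-module, and let $\Psi\colon P_{A_1}\to E_{A_1}$ be a polynomial map. Assume that $e^*\Psi_0=0$, and that $(e^*\Psi_1,\lambda)\colon P\to E\oplus A^r$ has a left inverse for some $\lambda$. Then the functor on affinoid algebras
\[
B\mapsto\{(A_1\to B,\ u\in P_B):\Psi(u)=0\}
\]
has a subfunctor $W$ which is an affinoid space and contains the $A$-point $(e,0)$. Moreover, $W$ can be chosen so that a $B$-point lies in $W$ as soon as the induced $B_{\mathrm{red}}$-point does.
\end{proposition}

\begin{proof}
Choose $P'$ with $P\oplus P'=c_0(I,A)$ and replace $\Psi$ by $(u,u')\mapsto(\Psi(u),u')$, with values in the base change of $E\oplus c_0(I,A)$. We may thus assume $P=c_0(I,A)$. Put $D=e^*\Psi_1$ and write $\ell D+\mu\lambda=\mathrm{id}_P$. Fix a ring of definition $R\subset A_1$. After rescaling $\lambda$ and $\mu$, the matrix of $\mu$ has entries in $R$.

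Let $t_1,\dots,t_s$ generate $\ker e$. Applying the open mapping theorem to matrix entries, we can write
\[
\Psi_0=\sum t_i\alpha_i,\qquad\Psi_1-D=\sum t_i\beta_i,
\]
with $\alpha_i\in E_{A_1}$ and with $\beta_i$ bounded and linear. For nonzero $\varpi\in\cO_k$, put $\tau_i=t_i/\varpi^2$, and let $A_2=A_1\langle\tau_1,\dots,\tau_s\rangle$ be the corresponding Weierstrass localization. Over $A_2$ we have
\begin{gather}
\varpi^{-1}\ell\Psi(\varpi y)=y-\mu\lambda y+\varpi\Theta(y),\label{eq:fix}\\
\Theta(y)=\ell\Big(\sum\tau_i\alpha_i+\varpi\sum\tau_i\beta_iy+\sum_{j\ge2}\varpi^{j-2}\Psi_j(y)\Big).\notag
\end{gather}
Choose $\varpi$ so small that all coefficients of $\varpi\Theta$ lie in $pR[\tau]$. Let $W(B)$ consist of the points for which the $\tau_i$, the coordinates of $y=u/\varpi$ and the coordinates of $\lambda y$ are power-bounded. These conditions can be tested in $B_{\mathrm{red}}$, and $(e,0)$ satisfies them.

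Let $B$ be an affinoid algebra over $A_3=A_2\langle x_1,\dots,x_r\rangle$. If $R'\subset B$ is a ring of definition containing the images of $R$, $\tau$ and $x$, then
\[
y\mapsto\mu x-\varpi\Theta(y)
\]
is a $p$-adic contraction of $c_0(I,R')$. Any two elements of $c_0(I,B)$ with power-bounded coordinates lie in $c_0(I,R')$ for one such $R'$, because almost all their coordinates lie in any given ring of definition. So this map has exactly one fixed point with power-bounded coordinates. It is the image of the fixed point $y_\infty$ obtained for $B=A_3$.

By \eqref{eq:fix}, a point of $W$ gives such a fixed point, with $x=\lambda y$. Hence $W$ is the closed subspace of $\Sp A_3$ defined by the coordinates of $\lambda y_\infty-x$ and of $\Psi(\varpi y_\infty)$. There may be infinitely many of these, but $A_3$ is Noetherian.
\end{proof}

\section{Moduli of derived continuous maps}

\subsection{Continuous functions with derived coefficients}

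\begin{construction}
Let $\mathcal D$ be the category of Tate algebras $k\langle x_1,\dots,x_r\rangle$. It has finite coproducts. For $Z=\Sp A\in\dAfd_k$ and a profinite set $S$, put
\[
A(S)=\colim_{T\in\mathcal D,\ Z\to\Sp T}C(S,T).
\]
This is a sifted colimit of derived $k$-algebras. It is functorial in $Z$ and $S$, and it carries finite disjoint unions in $S$ to products.
\end{construction}

\begin{proposition}\label{prop:AS}
We have $A(*)\simeq A$. Evaluation at the points of $S$ identifies $\pi_iA(S)$ with $C(S,\pi_iA)$.
\end{proposition}

\begin{proof}
By the Yoneda lemma, the colimit of the rings of power-bounded elements $T^\circ$ is $\Map(Z,\Sp k\langle x\rangle)$. This is the union of the components of $A$ which are power-bounded in $\pi_0A$. Inverting $p$ gives $A(*)\simeq A$.

The presheaf $h=\Map(Z,\Sp(-))$ lies in the sifted cocompletion $\mathcal P_\Sigma(\mathcal D)$, and $A(S)$ is the value at $h$ of the extension of $C(S,-)$ by sifted colimits. Represent $h$ by a cell complex in simplicial algebras for the algebraic theory defined by $\mathcal D$, see \cite[\S5.5.9]{HTT}. It is the filtered union of its finite subcomplexes, and these are simplicial objects $T^\alpha_\bullet$ of $\mathcal D$. Thus $A(S)=\colim_\alpha|C(S,T^\alpha_\bullet)|$.

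In the Moore complex of $T^\alpha_\bullet$, the cycles and the boundaries of degree $i$ are ideals of $T^\alpha_i$, so they are closed. Hence $A_\alpha=\pi_0T^\alpha_\bullet$ is affinoid and $M_\alpha=\pi_iT^\alpha_\bullet$ is a finite $A_\alpha$-module. Exactness of $C(S,-)$ gives
\[
\pi_iA(S)=\colim_\alpha C(S,M_\alpha).
\]
Now $\colim M_\alpha=\pi_iA$ is finite over $\pi_0A$. For large $\alpha$ the map $A_\alpha\to\pi_0A$ is surjective, since a closed immersion of $Z$ into a polydisc comes from a finite stage. For still larger $\alpha$, the map $M_\alpha\to\pi_iA$ is surjective. Its kernel is finitely generated, so it dies in some $M_\beta$. The ind-system of Banach spaces $(M_\alpha)$ is therefore isomorphic to the constant system $\pi_iA$, and the result follows.
\end{proof}

For an $A$-module $M$ we write $M(S)=M\otimes_AA(S)$.

\begin{corollary}\label{cor:AS}
Let $Z=\Sp A\in\dAfd_k$.
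\begin{enumerate}
\item The ring $A(S)$ is flat over $A$, and $H^iM(S)=C(S,H^iM)$ for coherent $M$.
\item If $\Sp B\to Z$ is finite on truncations, then $B\otimes_AA(S)\simeq B(S)$.
\item If $M$ is bounded and coherent, then $\Sp B\mapsto M\otimes_AB(S)$ is a sheaf on the affinoid \'etale site of $Z$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assertions (1) and (2) are checked on homotopy groups, using \S\ref{sec:prelim}. For (3) we may assume that $M$ is discrete. The augmented \v Cech complex of a coherent sheaf for an affinoid \'etale cover is an exact complex of Banach spaces, and $C(S,-)$ is exact.
\end{proof}

\subsection{Construction of the functor}
Fix $X=\colim S_\bullet$ as in \S\ref{sec:conv}.

\begin{definition}\label{def:loc}
Let $Y$ be a derived Artin stack over $k$ and let $Z=\Sp A\in\dAfd_k$ be truncated. A \emph{continuous map} $\rho\colon X\to Y(A)$ is a map from $X$ to the condensed anima $S\mapsto Y(A(S))$. The space of such maps is
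\[
F^\pre(Z)=\lim_{[m]\in\Delta}Y(A(S_m)).
\]
Let $F=\Loc_Y(X)$ be the \'etale sheafification of $F^\pre$, extended to all of $\dAfd_k$ by $F(Z)=\lim_jF(\mathrm t_{\le j}Z)$.
\end{definition}

The values of $F^\pre$ on the small \'etale site of a truncated $Z$ are uniformly truncated. So $F$ is a hypercomplete sheaf, and it is convergent by definition. To argue by induction on the diagonal we need a relative version.

\begin{definition}
Let $Z_0=\Sp A_0\in\Afd_k$ and put $C^m=C(S_m,A_0)$. A \emph{target over $A_0$} is a simplicial stack $\cY_\bullet$ over $\Spec C^\bullet$, such that $\cY_m$ is a derived Artin stack over $C^m$ and all the structural squares are cartesian. For truncated $Z=\Sp A$ over $Z_0$ put
\[
F^\pre(Z)=\lim_{[m]\in\Delta}\cY_m(A(S_m)),
\]
where points are taken over $C^m$. Define a stack $F=F_\cY$ over $Z_0$ as in Definition~\ref{def:loc}.
\end{definition}

Definition~\ref{def:loc} is the case $A_0=k$, $\cY_m=Y\times\Spec C^m$.

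\begin{lemma}\label{lem:split}
Let $A$ be affinoid, let $S$ be profinite, and let $C(S,A)\to R$ be \'etale and faithfully flat. Then there are an affinoid \'etale cover $A\to A'$ and a map of $C(S,A)$-algebras $R\to C(S,A')$.
\end{lemma}

\begin{proof}
Let $s\in S$. The fibre $R_s$ is an \'etale cover of $\Spec A$, so there are an affinoid \'etale cover $A\to A_s$ and an $A$-algebra map $R_s\to A_s$. Let $S'$ run over the clopen neighbourhoods of $s$. The ring $\colim C(S',A_s)$ is henselian along the kernel of evaluation at $s$. This follows from Newton's method, since a function vanishing at $s$ has arbitrarily small norm on small $S'$. So our map lifts to $R\to C(S',A_s)$ for some $S'$. Partition $S$ into finitely many clopen subsets of such sets $S'$, and let $A'$ be the completed tensor product over $A$ of the corresponding $A_s$.
\end{proof}

A \emph{rank $n$ $A$-local system} on $X$ is a torsor under the condensed group $\GL_n(A)$. It is trivial on $S_0$, so it is given by a continuous cocycle $S_1\to\GL_n(A)$.

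\begin{corollary}\label{cor:trunc}
The stack $\mathrm t_0\Loc_n(X)$ is the stackification of the groupoid of rank $n$ $A$-local systems on $X$.
\end{corollary}

\begin{proof}
These local systems are the objects of $F^\pre(A)$ whose underlying $C(S_0,A)$-module is free. By Lemma~\ref{lem:split}, every object has this property \'etale locally on $\Sp A$.
\end{proof}

\begin{remark}\label{rem:normal}
Suppose that $X$ is connected with profinite fundamental group $\Gamma$. Then local systems are continuous representations of $\Gamma$. The same is true for a connected normal Noetherian scheme and $\Gamma=\pi_1^\et(X)$, since $\Gamma$ is the quasiseparated quotient of the condensed fundamental group \cite[\S7]{HHL}; compare \cite[Lemma 7.4.10]{BS}. In both cases $\mathrm t_0\Loc_n(X)$ is the quotient stack $[\Hom_\cont(\Gamma,\GL_n)/\GL_n]$ of \cite{Ant17}.
\end{remark}

\subsection{Deformation theory}
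Let $\cY$ be a target over $A_0$, and let $n$ be a bound for $\cY_0$. For $\rho=(\rho_m)\in F^\pre(\Sp A)$ and an $A$-module $M$, put
\[
\bT_\rho(M)=\lim_{[m]\in\Delta}\RHom_{A(S_m)}\big(\rho_m^*\bL_{\cY_m/C^m},\,M(S_m)\big).
\]
This is an exact functor of $M$. If $M$ lies in degrees $\ge a$, then $\bT_\rho(M)$ lies in degrees $\ge a-n$. The complex $\mathrm R\Gamma(X,\rho^*\bT_Y)$ of Theorem~\ref{thm:A} is by definition $\bT_\rho(A)$. For $Y=\rB G$ it is $C^*(X,\Ad\rho)[1]$.

\begin{lemma}\label{lem:def}
The functors $F^\pre$ and $F$ are infinitesimally cartesian. Let $\rho\in F^\pre(Z)$ and let $M$ be connective, bounded and coherent. For both functors, the space of derivations over $Z_0$ at $\rho$ with values in $M$ is $\Omega^\infty\bT_\rho(M)$.
\end{lemma}

\begin{proof}
Let $A'=A\times_{A\oplus M[1]}A$ be an analytic square-zero extension. All four rings are finite over $A'$. By Corollary~\ref{cor:AS}(2), applying $(-)(S_m)$ to this square amounts to base change along $A'\to A'(S_m)$. The result is again a pullback along nilpotent surjections, so $\cY_m$ preserves it. Likewise $(A\oplus M)(S_m)\simeq A(S_m)\oplus M(S_m)$. This proves the assertions on $F^\pre$.

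The four spaces have the same small \'etale site. On it, $F$ is the sheafification of $F^\pre$, and sheafification is left exact. Moreover $\bT_\rho(M)$ is already a sheaf on this site, by Corollary~\ref{cor:AS}(3). This proves the assertions on $F$ for truncated objects. The general case follows by passing to the limit over Postnikov towers.
\end{proof}

\begin{definition}
The target $\cY$ is \emph{coherent} if $\bT_\rho(A)$ is a coherent $A$-module for every underived affinoid $A_0$-algebra $A$ and every $\rho\in F^\pre(A)$.
\end{definition}

The use of duality in the next proof goes back to work on algebraic mapping stacks, see \cite{HLP}.

\begin{proposition}\label{prop:cot}
The target $\cY$ is coherent if and only if $F$ admits a global analytic cotangent complex over $Z_0$. In this case its value $\bL_\rho$ at $\rho\in F^\pre(\Sp A)$ satisfies $\RHom_A(\bL_\rho,M)\simeq\bT_\rho(M)$ for all almost perfect $M$.
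\end{proposition}

\begin{proof}
If the cotangent complex exists, Lemma~\ref{lem:def} gives $H^i\bT_\rho(A)=\Ext^i_A(\bL_\rho,A)$, which is finite. Conversely, assume that $\cY$ is coherent. Let $Z=\Sp A$ be truncated and let $\rho\in F^\pre(Z)$.

If $M$ is a finite $\pi_0A$-module, then $\bT_\rho(M)$ is a summand of the complex attached to the affinoid algebra $\pi_0A\oplus M$, so it is coherent. By exactness, $\bT_\rho(M)$ is coherent for all bounded coherent $M$. Choose a closed immersion of $Z$ into a polydisc $\Sp T$, and put
\[
\omega=\RHom_T(A,T),\qquad\bD=\RHom_A(-,\omega)=\RHom_T(-,T).
\]
As $T$ is regular of finite dimension, $\omega$ is bounded and $\bD$ is a duality on coherent $A$-modules. Since $\bT_\rho(\omega)$ is coherent and bounded below, $\bL_\rho=\bD\,\bT_\rho(\omega)$ is almost perfect. For $N$ almost perfect, flatness gives $\RHom_A(N,\omega)(S)\simeq\RHom_A(N,\omega(S))$. Hence, for $M$ bounded and coherent,
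\[
\bT_\rho(M)\simeq\bT_\rho(\RHom_A(\bD M,\omega))\simeq\RHom_A(\bD M,\bT_\rho(\omega))\simeq\RHom_A(\bL_\rho,M).
\]
Both sides commute with Postnikov limits, so this extends to almost perfect $M$. It also shows that $\bL_\rho$ lies in degrees $\le n$.

Let $\Sp B\to Z$ be a map with $B$ truncated. We get a map $\bL_{\rho_B}\to\bL_\rho\otimes_AB$ of almost perfect $B$-modules. To see that it is an equivalence, it suffices to apply $\RHom_B(-,\kappa)$, where $\kappa$ is the residue field of a maximal ideal. Such a $\kappa$ is finite over $k$, hence over both $A$ and $B$. So $\kappa\otimes_AA(S)=C(S,\kappa)=\kappa\otimes_BB(S)$, and both sides give $\bT_\rho(\kappa)$.

A point of $F(Z)$ comes from $F^\pre$ \'etale locally, and the local cotangent complexes glue by base change and \'etale descent. For non-truncated $Z$, the cotangent complexes on the $\mathrm t_{\le j}Z$ are compatible and lie in degrees $\le n$. They therefore define an almost perfect complex on $Z$, which corepresents derivations because $F$ is convergent.
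\end{proof}

\section{Representability of the moduli}

\subsection{Representability theorem}
We use the following result of Porta and Yu.

\begin{theorem}[{\cite[Theorem 7.1]{PY20}}]\label{thm:PY}
A stack $F$ on $\dAfd_k$ is geometric if and only if it is convergent and infinitesimally cartesian, it admits a global analytic cotangent complex, and $\mathrm t_0F$ is geometric.
\end{theorem}

It remains to study the truncation. We need two facts about smooth morphisms of underived spaces.
\begin{enumerate}
\item[(S1)] A morphism of rigid spaces is smooth if and only if it has the lifting property for square-zero extensions of finite local $k$-algebras, see for instance \cite[\S1]{Mik}. Passing to atlases, the same holds for morphisms of geometric stacks.
\item[(S2)] A smooth surjection of affinoid spaces has a section over an \'etale cover of the base, see \cite[\S9.1]{Duc} or \cite[Appendix B]{Mik}.
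\end{enumerate}

\subsection{Banach presentations}
We resolve $\cY$ by affine schemes, in the spirit of \cite{Pri13}.

\begin{proposition}\label{prop:pres}
Let $\cY$ be a target over $A_0$, let $A$ be an affinoid $A_0$-algebra, let $\rho\in F^\pre(A)$ and let $c\ge1$. After replacing $A$ by an \'etale cover, there exist free Banach $k$-spaces $E^0,E^1,\dots$ and a polynomial map $\Phi\colon E^0_{A_0}\to E^1_{A_0}$ with the following properties. Write $V(B)=\{u\in E^0_B:\Phi(u)=0\}$ for affinoid $A_0$-algebras $B$.
\begin{enumerate}
\item There are a morphism $V\to\mathrm t_0F^\pre$ and a point $v\in V(A)$ above $\rho$.
\item The modules $E^j_A$ form a complex of Banach modules whose first differential is the derivative of $\Phi$ at $v$. For $0\le j\le c$ there are maps
\[
H^j(E^\bullet_A\otimes_AM)\to H^j\bT_\rho(M),
\]
natural in the finite $A$-module $M$. They are bijective for $j\ge1$. Let $U(M)$ denote the kernel for $j=0$.
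\item Let $B'\to B$ be a surjection of affinoid $A_0$-algebras with square-zero kernel $J$. Then every point $(w,\rho')$ of $V(B)\times_{F^\pre(B)}F^\pre(B')$ lifts to some $w'\in V(B')$. If $B$ acts on $J$ through an $A_0$-algebra map $B\to A$ taking $w$ to $v$, then $w'+g$ is also a lift for every $g\in U(J)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n\ge0$ be a bound for $\cY_0$ and put $N=n+c+1$. Let $\Delta_N$ be the category of injective maps between $[0],\dots,[N]$. As $k$ has characteristic zero, we may model derived rings by connective commutative dg algebras.

\emph{Step 1: a resolution.} We construct, by induction on $m$, a $\Delta_N$-diagram $R^\bullet$ of dg algebras under $C^\bullet$, a map $\Spec R^\bullet\to\cY_\bullet$, and a lift $v\colon R^\bullet\to C(S_\bullet,A)$ of $\rho$. Suppose that these are given in degrees $<m$. Form the latching and matching objects
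\[
\Lambda^m=\colim\,\big(R^i\otimes_{C^i}C^m\big),\qquad\cM_m=\lim\,\big(\Spec R^i\times_{\cY_i}\cY_m\big).
\]
Both are indexed by the proper faces $[i]\hookrightarrow[m]$. The colimit is taken in $C^m$-algebras, and the limit in stacks over $\cY_m$. Then $\cM_m$ is a derived Artin stack over $C^m$ with a map to $\Spec\Lambda^m$. To extend the diagram to degree $m$ is to give a map $\Spec R^m\to\cM_m$.

The point $\rho_m$ and the lifts already chosen define a $C(S_m,A)$-point of $\cM_m$. By quasi-compactness, there is a smooth map $\Spec R^m\to\cM_m$ to which this point lifts over an affine \'etale cover. By Lemma~\ref{lem:split}, it lifts after replacing $A$ by an \'etale cover. Both $R^m$ and $\Lambda^m$ are almost of finite presentation over $C^m$. So we can represent $R^m$ by a dg algebra obtained from $\Lambda^m$ by freely adjoining finitely many generators in each degree. This keeps the diagram Reedy cofibrant, so that the next latching object is a homotopy colimit.

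\emph{Step 2: equations.} As a diagram of graded algebras, $R^\bullet$ is free over $C^\bullet$ on generators $g\in R^{m(g)}$ of homological degree $j(g)\ge0$. There are finitely many in each degree. Put
\[
E^j=\bigoplus_{j(g)=j}C(S_{m(g)},k).
\]
A graded map $R^\bullet\to C(S_\bullet,B)$ is an element $u\in E^0_B$. It is a dg map if and only if it kills the differential of each generator of degree $1$. These differentials are polynomials, with coefficients in the $C^m$, in the images of the degree $0$ generators under face maps. They define the polynomial map $\Phi$, and $V(B)=\Map(R^\bullet,C(S_\bullet,B))$. Since $R^\bullet$ is cofibrant, the tangent complex of $\Map(R^\bullet,-)$ at $v$ with coefficients in $C(S_\bullet,M)$ is the complex of strict derivations. This is $E^\bullet_A\otimes_AM$. Its differentials are built from pullback along face maps and multiplication by continuous functions, so they are bounded.

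\emph{Step 3: comparison.} For a $\Delta_N$-diagram $B^\bullet$ of derived $C^\bullet$-algebras, consider the map
\begin{equation}\label{eq:VF}
\Map(R^\bullet,B^\bullet)\to\lim_{\Delta_N}\cY_m(B^m).
\end{equation}
Lifting one degree at a time writes it as a composite of $N+1$ maps. The $m$-th is a pullback of $(\Spec R^m)(B^m)\to\cM_m(B^m)$, and $\Spec R^m\to\cM_m$ is smooth. Hence, with discrete coefficients, the relative tangent complex of \eqref{eq:VF} lies in degrees $\le0$. Also, \eqref{eq:VF} has the lifting property for square-zero extensions, and the lifts form a torsor under $\Omega^\infty$ of that complex.

Limits over $\Delta$ can be computed using only injective maps \cite[Lemma 6.5.3.7]{HTT}. For $B^\bullet=C(S_\bullet,B)$, the spaces $\cY_m(B^m)$ are $n$-truncated and $N\ge n+1$. So the right side of \eqref{eq:VF} is $F^\pre(B)$, which gives (1). Similarly, the map from $\bT_\rho(M)$ to the corresponding limit over $\Delta_N$ has fibre in degrees $\ge N+1-n=c+2$. This gives (2). Finally, $U(J)$ is the image of $H^0$ of the relative tangent complex, which acts on $V(B')\subset E^0_{B'}$ by translation. This gives (3).
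\end{proof}

\subsection{Charts along smooth families}
Assume that $\cY$ is coherent. For an affinoid $W$ and a map $W\to F$, let $\bL_{W/F}$ be the cofibre of $\bL_{F/Z_0}|_W\to\bL_{W/Z_0}$. It is almost perfect. By semicontinuity, the closed points $x$ with
\[
\Ext^1(\bL_{W/F},\kappa(x))=0
\]
form a Zariski open subset $W^\circ\subset W$.

\begin{proposition}\label{prop:chart}
Let $Z=\Sp A$ be an affinoid over $Z_0$ which is smooth over $k$, and let $\rho\in F(Z)$. After replacing $Z$ by an \'etale cover, $\rho$ factors as $Z\to W^\circ\subset W\to F$ for some affinoid $W$.
\end{proposition}

\begin{proof}
We may assume $\rho\in F^\pre(Z)$. Apply Proposition~\ref{prop:pres} with $c=\dim A+2$. As $\cY$ is coherent, $E^\bullet_A$ and $U=U(A)$ satisfy the hypotheses of Proposition~\ref{prop:slice}. We obtain $P$, $\sigma$ and $\lambda$.

Put $A_1=A\hot_kA_0$ and let $e\colon A_1\to A$ be the multiplication. Consider the polynomial map
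\[
\Psi(u)=\Phi(v+\sigma u)
\]
over $A_1$, where $\Phi$ comes from the factor $A_0$, and $v$ and $\sigma$ come from the factor $A$. We have $e^*\Psi_0=0$ and $e^*\Psi_1=\partial\sigma$. Proposition~\ref{prop:zero} gives an affinoid $W=\Sp B$ with a universal element $u\in P_B$. The point $w=v+\sigma u\in V(B)$ defines a map $W\to F^\pre$. The point $(e,0)$ defines a section $Z\to W$ of $W\to Z$ which lifts $\rho$.

Let $x$ be a closed point of this section, put $J=\kappa(x)$, and let $\eta\in\Ext^1(\bL_{W/F},J)$. We must show that $\eta=0$. By Lemma~\ref{lem:def}, $\eta$ defines a square-zero extension $W'=\Sp B'$ of $W$ by $J$ over $Z_0$, together with an extension $\rho'\in F^\pre(W')$ of $W\to F^\pre$. The class $\eta$ vanishes if and only if $W\to W'$ has a retraction over $F^\pre$.

Since $A$ is smooth, we can lift $A\to B$ to $A\to B'$. This makes $B'$ an $A_1$-algebra. Choose a lift $u'\in P_{B'}$ of $u$, and a lift $w'\in V(B')$ of $(w,\rho')$. Then
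\[
w'-v-\sigma u'\in E^0_A\otimes_AJ.
\]
The surjection $E^0_A\to E^0_A\otimes_AJ$ carries $U(A)$ into $U(J)$. So Proposition~\ref{prop:slice}(1) gives
\[
E^0_A\otimes_AJ=\sigma(P\otimes_AJ)+U(J).
\]
By Proposition~\ref{prop:pres}(3) we can therefore modify $u'$ and $w'$ so that $w'=v+\sigma u'$. Then $\Psi(u')=0$. The resulting $B'$-point lies in $W$, because its reduction modulo $J$ does. It is the required retraction.
\end{proof}

\subsection{Geometricity of the truncation}

\begin{theorem}\label{thm:trunc}
If $\cY$ is a coherent target over $A_0$, then $\mathrm t_0F_\cY$ is geometric.
\end{theorem}

\begin{proof}
In this proof all stacks are restricted to $\Afd_k$. Suppose that the $\cY_m$ take $t$-truncated values on discrete $C^m$-algebras. We show by induction on $t\ge-2$ that $F$ is geometric, of a level bounded in terms of $t$. If $t=-2$, then $F=Z_0$.

\emph{The diagonal.} Let $B$ be an affinoid $A_0$-algebra and let $\rho,\rho'\in F^\pre(B)$. The stacks of paths from $\rho_m$ to $\rho'_m$ form a target $\mathcal I$ over $B$, with $(t-1)$-truncated values on discrete rings. Its tangent complexes are those of $\cY$ shifted by $[-1]$, so it is coherent. By induction $F_{\mathcal I}$ is geometric. As sheafification is left exact, $F_{\mathcal I}$ is the stack of paths from $\rho$ to $\rho'$ in $F$. Arbitrary points of $F$ come from $F^\pre$ \'etale locally. Geometricity is \'etale local on the base, at the cost of raising the level by one. So the diagonal of $F$ is representable by geometric stacks of bounded level, and so is every map from an affinoid to $F$.

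\emph{Smooth maps.} Let $W\to F$ be a map from an affinoid. Consider a lifting problem for $W^\circ\to F$ along an extension of finite local $k$-algebras whose kernel $J$ is killed by the maximal ideal. The obstruction lies in $\Ext^1(\bL_{W/F},J)$, which vanishes by the definition of $W^\circ$. Every square-zero extension of finite local algebras is a composite of such extensions. By (S1), every affinoid subdomain of $W^\circ$ is smooth over $F$. Call these subdomains \emph{charts}.

\emph{The charts cover.} Let $Z_1\to F$ be a map from an affinoid. The ring $\cO(Z_1)_{\mathrm{red}}$ is excellent of characteristic zero, so it has a resolution of singularities \cite{Tem}. Analytify it and take a finite affinoid cover. This gives a surjection $Z\to Z_1$ with $Z$ a smooth affinoid. By Proposition~\ref{prop:chart}, after an \'etale cover the map $Z\to F$ factors through a finite disjoint union $W_1$ of charts. The stack $W_1\times_FZ_1$ is geometric and smooth over $Z_1$. After a further \'etale cover, $Z\to W_1\times_FZ_1$ factors through an affinoid $Q$ which is smooth over $W_1\times_FZ_1$. Then $Q\to Z_1$ is smooth and surjective. By (S2), $Z_1\to F$ lifts to $W_1$ \'etale locally. Hence the charts form an atlas.
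\end{proof}

\section{Finiteness of cohomology in families}

\subsection{From free modules to arbitrary targets}

\begin{definition}
We say that $X$ is \emph{cohomologically finite} if it satisfies condition (3) of Theorem~\ref{thm:B}.
\end{definition}

Let $M$ be a finite module over an affinoid algebra $A$, and let $\gamma\colon S_1\to\End_A(M)^\times$ be a continuous cocycle. For every Banach $\End_A(M)$-module $N$, twisting by $\gamma$ gives a complex $C^\bullet(X,N)$ with terms $C(S_m,N)$. It is an exact functor of $N$. We denote its cohomology by $H^i(X,N)$.

\begin{proposition}\label{prop:dev}
If $X$ is cohomologically finite, then $H^i(X,M)$ is a finite $A$-module for all $A$, $M$, $\gamma$ and $i$.
\end{proposition}

\begin{proof}
We argue by induction on the dimension of the support of $M$. The submodules $\mathfrak aM$, for ideals $\mathfrak a$, are stable under $\End_A(M)$. Filtering by products of minimal primes of the support, we may assume that $A$ is a domain and that $M$ has full support. The torsion submodule is stable and has smaller support, so we may assume that $M$ is torsion free.

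Choose a projective modification $\widetilde Z\to\Sp A$ on which the pullback of $M$ modulo torsion is a vector bundle $\widetilde M$. For instance, take the closure of the generic section of the Grassmannian of quotients of $M$ of the generic rank, and analytify. Choose a finite affinoid cover of $\widetilde Z$ which trivializes $\widetilde M$, and let $K^\bullet$ be the alternating \v Cech complex of $\widetilde M$. It is a bounded complex of Banach $\End_A(M)$-modules. Its cohomology is finite over $A$ by Kiehl's theorem. In particular its differentials have closed image, by the open mapping theorem. The cone of $M\to K^\bullet$ has cohomology of smaller support. By induction, it suffices to show that the total complex of $C^\bullet(X,K^\bullet)$ is coherent.

Let $\Sp B\subset\widetilde Z$ be an affinoid on which $\widetilde M$ is free, with module of sections $\widetilde M_B$. Then $\gamma$ makes $\widetilde M_B$ a $B$-local system. Its total space is a target over $B$, which is coherent by our hypothesis on $X$. Apply Proposition~\ref{prop:cot} to the zero section. We get an almost perfect $B$-module $L$ such that
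\[
C^\bullet(X,\widetilde M_B\otimes_BB')\simeq\RHom_B(L,B')
\]
for all affinoid $B$-algebras $B'$. So the finite modules $H^b(X,\widetilde M_B)$ commute with flat base change, and they glue to a coherent sheaf $\mathcal H^b$ on $\widetilde Z$. The double complex $C^\bullet(X,K^\bullet)$ now gives a spectral sequence with $E_2^{a,b}=H^a(\widetilde Z,\mathcal H^b)$. These modules are finite over $A$, again by Kiehl's theorem.
\end{proof}

\begin{corollary}\label{cor:allY}
Suppose that $X$ is cohomologically finite and that $\pi_0X$ is finite. Then condition (3) of Theorem~\ref{thm:A} holds for every $Y$.
\end{corollary}

\begin{proof}
We may assume that $X$ is connected. Let $\rho\colon X\to Y(A)$ be continuous, with value $y\in Y(A)$ at a base point. Since $S_0$ is extremally disconnected, $S_0\to X$ is homotopic to the constant map. So each $\rho_m$ is isomorphic to the image of $y$. Put $M^b=\Ext^b_A(y^*\bL_Y,A)$. These modules are finite, and they vanish for $b\ll0$. By flatness,
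\[
\Ext^b_{A(S_m)}(\rho_m^*\bL_Y,A(S_m))\cong M^b\otimes_AC(S_m,A),
\]
compatibly with base change in $S_m$. This cosimplicial module is therefore given by a cocycle in the units of $\End_A(M^b)\otimes_AC(S_1,A)=C(S_1,\End_A(M^b))$. We conclude by Proposition~\ref{prop:dev} and the spectral sequence $H^a(X,M^b)\Rightarrow H^{a+b}\bT_\rho(A)$.
\end{proof}

\subsection{\'Etale cohomology of local systems}
The next lemma is of a standard kind. For profinite groups, compare \cite[\S1]{Pot}.

\begin{lemma}\label{lem:modp}
Assume that all $H^i(X,\bF_p)$ are finite. Let $R\subset A$ be a ring of definition, and let $\cL$ be an $A$-local system whose structure group reduces to $1+p\mathrm M_n(R)$. Then all $H^i(X,\cL)$ are finite over $A$.
\end{lemma}

\begin{proof}
The cohomology is computed by $K^\bullet[1/p]$, where $K^m=C(S_m,R^n)$ and $K^\bullet/p=C(S_\bullet,\bF_p)\otimes_{\bF_p}(R/p)^n$. Split $C(S_m,\bF_p)$ into coboundaries, cohomology and a complement of the cocycles. Lifting bases gives $K^m=K^m_1\oplus K^m_2\oplus K^m_3$, with $K^m_2$ finite free over $R$. The component $K^m_3\to K^{m+1}_1$ of the differential $\partial$ is bijective modulo $p$, hence bijective. So the modules $\partial K_3^{m-1}\oplus K^m_3$ form an acyclic subcomplex, and the quotient complex has terms $K^m_2$.
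\end{proof}

\begin{proposition}\label{prop:finite}
In each of the following cases, $\pi_0X$ is finite and $X$ is cohomologically finite:
\begin{enumerate}
\item $X$ is as in Theorem~\ref{thm:C}(1);
\item $X$ is an excellent Noetherian scheme, and $H^i_\et(X',\bF_p)$ is finite for every $i$ and every finite $X$-scheme $X'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cL$ be a rank $n$ $A$-local system. The subgroup $1+p\mathrm M_n(R)$ is open in $\GL_n(A)$.

In case (1), the structure group of $\cL$ reduces to this subgroup on a finite Galois covering $X'$. The module $H^i(X,\cL)$ is the module of invariants of $H^i(X',\cL)$, which is finite by Lemma~\ref{lem:modp}.

In case (2), $\pi_0X$ is finite by \cite[Corollary 4.19]{HHL}. The normalization of $X_{\mathrm{red}}$ is finite over $X$. By Remark~\ref{rem:normal}, the structure group reduces on a finite \'etale cover $X_0$ of this normalization. It then reduces on every term of the \v Cech nerve $X_\bullet$ of $X_0\to X$, and these terms are finite over $X$. The condensed homotopy type satisfies descent for integral hypercovers \cite[\S6]{HHL}. So there is a spectral sequence $E_1^{a,b}=H^b(X_a,\cL)\Rightarrow H^{a+b}(X,\cL)$, and Lemma~\ref{lem:modp} applies to each term.
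\end{proof}

\subsection{Two pro-$p$ groups}

\begin{construction}\label{con:group}
For $i\ge1$, let $N_i$ be a finite free $\bZ_p$-module with a topologically nilpotent endomorphism $z_i$. Let $\sF_i$ be a free pro-$p$ group with abelianization $N_i$, and let $\phi_i$ be an automorphism of $\sF_i$ lifting $1+z_i$. It is unipotent on the Frattini quotient, so it defines a continuous action of $\bZ_p$. Let $\sF$ be the inverse limit of the free pro-$p$ products $\sF_1\amalg\dots\amalg\sF_r$. It is a free pro-$p$ group. Put $\Gamma=\sF\rtimes\bZ_p$, where the generator $t$ of $\bZ_p$ acts by $\phi=(\phi_i)$.
\end{construction}

Let $\rho\colon\Gamma\to\GL_n(A)$ be continuous, where $A$ is affinoid over some complete extension of $k$. Give $V=A^n$ an invariant norm and put $\theta=\rho(t)-1$. Then $\theta$ has norm $\le1$ and is topologically nilpotent. We write $\theta-z_i$ for the operator $f\mapsto\theta f-fz_i$ on $\Hom(N_i,V)$.

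\begin{lemma}\label{lem:group}
Suppose that, for large $i$, the operators $\theta-z_i$ are invertible with uniformly bounded inverses. Then all $H^j(\Gamma,V)$ are finite over $A$.
\end{lemma}

\begin{proof}
The group $\sF$ has cohomological dimension $\le1$. Apply Hochschild--Serre to an invariant lattice modulo powers of $p$ and pass to the limit. This identifies $\mathrm R\Gamma(\Gamma,V)$ with the fibre of $t-1$ on the complex
\begin{equation}\label{eq:HS}
V\to\rZ^1(\sF,V)=\widehat{\bigoplus_i}\ \rZ^1(\sF_i,V).
\end{equation}
Evaluation on a basis of $\sF_i$ gives an isometry $\rZ^1(\sF_i,V)\cong\Hom(N_i,V)$. On cocycles, $t-1$ is the composite of the isometry $f\mapsto f\circ\phi^{-1}$ and of $\delta\colon f\mapsto\rho(t)f-f\circ\phi$. Both preserve the summands.

Let $\epsilon_i=\sup_{g\in\sF_i}\|\rho(g)-1\|$. It tends to $0$ by continuity. A cocycle $f$ on $\sF_i$ is additive modulo vectors of norm $\le\epsilon_i\|f\|$. So on the $i$-th summand, $\delta$ differs from $\theta-z_i$ by an operator of norm $\le\epsilon_i$. Hence $t-1$ is invertible on the completed sum of all but finitely many summands. The remaining modules in \eqref{eq:HS} are finite.
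\end{proof}

\begin{proposition}\label{prop:G1}
Let $\Gamma_1$ be the group obtained from $N_i=\bZ_p[z]/(z^i-p)$ and $z_i=z$. Then $\rB\Gamma_1$ is cohomologically finite and $H^1(\Gamma_1,\bF_p)$ is infinite.
\end{proposition}

\begin{proof}
We have $(\theta-z_i)\sum_{a+b=i-1}\theta^az_i^b=\theta^i-p$, and $\|\theta^i\|<|p|$ for large $i$. So $\theta-z_i$ has an inverse of norm $\le|p|^{-1}$ for large $i$, and Lemma~\ref{lem:group} applies. The abelianization of $\Gamma_1$ is $\bZ_p\times\prod_iN_i/z_iN_i=\bZ_p\times\prod_i\bF_p$.
\end{proof}

\begin{proposition}\label{prop:G2}
Let $\zeta_i$ be a root of unity of order $p^i-1$. Let $\Gamma_2$ be the group obtained from $N_i=\bZ_p[\zeta_i]$ and $z_i=p\zeta_i$.
\begin{enumerate}
\item Every finite-dimensional continuous representation of $\Gamma_2$ over a complete extension of $k$ has finite-dimensional cohomology.
\item Let $\chi\colon\Gamma_2\to k\langle x\rangle^\times$ be trivial on $\sF$ and send $t$ to $1+px$. Then $H^2(\Gamma_2,\chi)$ is not finite over $k\langle x\rangle$.
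\item The functor $\Hom_\cont(\Gamma_2,\GL_2(-))$ is not representable.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We check the hypothesis of Lemma~\ref{lem:group}, and for this we may enlarge the field until it is algebraically closed. Then $z_i$ is diagonalizable over the ring of integers, with eigenvalues $p\zeta$ for certain $\zeta$ of order $p^i-1$. Each eigenvalue $\alpha$ of $\theta$ satisfies $|\alpha-p\zeta|\ge|p|$ for all but at most one root of unity $\zeta$ of order prime to $p$. Thus $|\det(\theta-p\zeta)|\ge|p|^n$ for large $i$, and Cramer's rule gives a uniform bound.

(2) By \eqref{eq:HS}, $H^2(\Gamma_2,\chi)$ is the cokernel of the operator $(p(x-\zeta_i))_i$ on the completed sum of the modules $\Hom(N_i,k\langle x\rangle)$. Its fibre is zero at $x=0$ and nonzero at each $x=\zeta_i$. This is impossible for a finite module, since a proper Zariski closed subset of the disc is finite.

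(3) The tangent space at the closed point $\chi_x\oplus1$ is $\rZ^1(\Gamma_2,1\oplus1\oplus\chi_x\oplus\chi_x^{-1})$. For a character $\psi$ trivial on $\sF$, a cocycle consists of an arbitrary value at $t$ and a homomorphism $f$ on $\sF$ with $f\circ\phi=\psi(t)f$. So the tangent space has dimension $4$ at $x=0$ and dimension at least $5$ at each $x=\zeta_i$. For a representable functor this dimension would be upper semicontinuous in the Zariski topology of the disc.
\end{proof}

\subsection{Main results}
We now deduce the theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Proposition~\ref{prop:cot} shows that (2) and (3) are equivalent, and it computes the tangent complex. Theorem~\ref{thm:PY} shows that (1) implies (2). Assume (2) and (3). The stack $\Loc_Y(X)$ is convergent by construction and infinitesimally cartesian by Lemma~\ref{lem:def}. Its truncation is geometric by Theorem~\ref{thm:trunc}. So (1) follows from Theorem~\ref{thm:PY}.
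\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Condition (3) implies (2) by Corollary~\ref{cor:allY} and Theorem~\ref{thm:A}, and (2) contains (1). Assume (1), and let $\cL$ be an $A$-local system. Theorem~\ref{thm:A}, applied to $\rho=\cL\oplus A$, shows that all $H^i(X,\Ad\rho)$ are finite. As $\cL$ is a direct summand of $\Ad\rho$, we get (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Case (1) is Proposition~\ref{prop:finite}(1). The classes of schemes in (2) and (3) consist of excellent Noetherian schemes, and they are stable under passing to finite covers. Their \'etale cohomology with $\bF_p$-coefficients is finite in each degree. Indeed, the higher direct images of $\bF_p$ on the base are constructible, by \cite{Del} in case (2) and by \cite[XIV]{SGA4} in case (3). Constructible $\bF_p$-sheaves on each of the listed bases have finite cohomology groups \cite[Chapters I and II]{Mil}. So Proposition~\ref{prop:finite}(2) applies.
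\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Part (1) follows from Proposition~\ref{prop:G1} and Theorem~\ref{thm:B}. Part (2) follows from Proposition~\ref{prop:G2} and from Theorem~\ref{thm:A} applied to $\rho=\chi\oplus1$.
\end{proof}

\begin{remark}
In Theorem~\ref{thm:C} one cannot drop both properness and the invertibility of $p$. Let $X$ be the affine line over an algebraically closed field of characteristic $p$. The maximal pro-$p$ quotient of $\pi_1^\et(X)$ is free of infinite rank, so $H^1(X,k)$ is infinite-dimensional. By Theorem~\ref{thm:A}, $\Loc_n(X)$ is not representable for any $n\ge1$.
\end{remark}

\end{document}
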